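# A classification of the derivative bounds that admit interpolation constraints, with application to second-order function classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact performance estimation relies on interpolation constraints: conditions on a few data points at a time that decide whether a whole dataset comes from a function of a given class. We determine which derivative bounds admit such constraints. Let $K$ be a compact convex set of symmetric $n$-linear forms with nonempty interior, and consider the functions on an open convex set $\Omega\subseteq\mathbb R^d$ whose $n$-th derivative lies in $K$. For $n,d\ge2$, this class has an interpolation constraint on a bounded number of points, of any form, if and only if $n=2$, $\Omega=\mathbb R^d$ and $K=\{H:A\preceq H\preceq B\}$. Up to normalization, the known constraint for smooth convex functions is thus the only one. The obstruction extends to bounds that depend on lower-order derivatives. In every dimension $d\ge2$, it rules out such constraints for functions with Lipschitz Hessian and for self-concordant functions.

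## 1 Introduction

Let $\mathcal F$ be a class of functions, and suppose that values and derivatives are prescribed at finitely many points. The interpolation problem asks whether these data come from a member of $\mathcal F$. It underlies the Performance Estimation Problem (PEP) framework [5, 19], which computes the worst-case behavior of a method by optimizing over the data the method observes. The result is guaranteed to be exact when this optimization ranges precisely over the interpolable data.

The model case is that of convex functions on $\mathbb R^d$ with $1$-Lipschitz gradient. By [19, Theorem 4], a finite set $\{(x_i,f_i,g_i)\}$ is interpolable by such a function if and only if
$$f_i\ge f_j+\langle g_j,x_i-x_j\rangle+\tfrac12\|g_i-g_j\|^2\qquad\forall i,j.\tag{1}$$
One inequality, checked on pairs, thus settles the question for any number of points. Conditions with this property are called *interpolation constraints*.

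Rubbens and Hendrickx [16] proposed to classify interpolation constraints. They did so for single pairwise inequalities that are linear in function values and inner products. They left open how to obtain constraints for combinations of properties, for higher-order classes, and for functions defined on a subset of $\mathbb R^d$. Later work produced stronger necessary conditions [9, 17] and exact second-order conditions in dimension one [15]. The multivariate second-order case is stated as open in [15].

We answer these three questions for classes defined by a compact convex bound on a derivative. The constraints may have any form and may involve any fixed number of points.

### 1.1 Contributions

- **Classification.** Among such classes of order at least two and in dimension at least two, (1) is the only interpolation constraint, up to a linear change of variables and the addition of a quadratic (Theorem 1, Section 2).

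- **A method for proving nonexistence.** We introduce obstructions, which defeat all $k$-point constraints at once and pass from a tangent cone of $K$ to $K$. Three explicit constructions suffice to treat every convex body (Sections 3 and 4).

- **Variable bounds.** Obstructions are local, so they also apply when the bound depends on the position and on lower-order derivatives (Theorem 2, Section 5).

- **Convex subsets.** For $d\ge2$, smooth convex functions on an open convex set $\Omega\ne\mathbb R^d$ have no $k$-point constraint, even one depending on $\Omega$ (Section 6).

- **Classical classes.** We settle the question for Lipschitz Hessians and higher derivatives, (quasi-)self-concordance, non-Euclidean smoothness, smooth convex-concave functions, and combinations of two curvature bounds (Section 7).

### 1.2 Related work

*Interpolation in performance estimation.* Several natural constraints are known to be inexact. Counterexamples appear in [18] for monotone Lipschitz operators, and in [16] for Lipschitz Hessians and other classes. Drori [4] showed that (1) can fail for smooth convex functions on a half-plane. Each of these results discards a particular constraint. The procedure of [17] strengthens a constraint repeatedly, on a growing number of points, with the aim of reaching an exact one. Stronger conditions for smooth convex-concave functions are derived in [9], and conditions that are exact up to a constant for Hölder smoothness in [21].

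*Extension of jets.* Exact pairwise criteria are known for Lipschitz functions [13] and for Lipschitz gradients [1, 11, 19, 20]. Wells [20] also showed that Whitney's extension theorem fails for $C^3$ functions on $\ell^2$, which is an infinite-dimensional phenomenon. In fixed dimension, Fefferman [6] proved a version of Whitney's theorem that controls the norm up to a factor $1+\varepsilon$. The closest negative result is due to Fefferman and Klartag [7]: when only function values are prescribed, subsets of bounded size do not determine the optimal $C^2(\mathbb R^2)$ norm. We prescribe full jets, where exact criteria do sometimes exist, and we treat all convex bodies.

*Tools.* For $n=2$, Proposition 4 concerns separately convex functions. Their hulls and diagonal traces are studied in [10, 12], and extremal functions that are affine along one of two directions are familiar from [3]. We also use decaying exponential solutions as in Hadamard's example for the Cauchy problem, John's ellipsoid [8], and slowly varying cutoffs as in [6].

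### 1.3 Notation

We denote by $\mathrm{Sym}^n$ the space of symmetric $n$-linear forms on $\mathbb R^d$. A form $A$ is identified with the polynomial $A[v]=A[v,\dots,v]$, and we let $q_A(x)=A[x]/n!$, so that $D^nq_A=A$. For $n=2$, the set $[A,B]=\{H:A\preceq H\preceq B\}$ is a *Loewner interval*. A *convex body* is a compact convex set with nonempty interior.

The product $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\mathbb C^d$, and $\xi^{\otimes n}$ is the form $v\mapsto\langle\xi,v\rangle^n$. The *symbol* of a linear functional $\sigma$ on $\mathrm{Sym}^n$ is $\hat\sigma(\xi)=\sigma(\xi^{\otimes n})$, so that $\sigma(D^nu)=\hat\sigma(\partial)u$. The *evaluation* $A\mapsto A[v]$ has symbol $\langle v,\xi\rangle^n$.

Members of our classes are $C^{n-1}$ with locally Lipschitz derivatives of order $n-1$, so $D^nf$ exists almost everywhere. The *jet* $J_xf$ is the Taylor polynomial of $f$ at $x$ of degree $n-1$.

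Let $K$ be closed and convex with nonempty interior, and let $T_AK$ be its tangent cone at $A\in K$. A boundary point $A$ is *regular* if $T_AK$ is a half-space $\{\sigma\le0\}$, and $\sigma$ is then its *normal*. We use three standard facts.

- **(T1)** We have $B\in\operatorname{int}T_AK$ if and only if $A+sB\in\operatorname{int}K$ for all small $s>0$. The threshold on $s$ is uniform over compact sets of such pairs $(A,B)$, because the condition is open and persists as $s$ decreases.
- **(T2)** If $K$ is defined by a compact family of affine inequalities that some point satisfies strictly, then $T_AK$ is defined by the linear parts of those active at $A$.
- **(T3)** $K$ is the intersection of its supporting half-spaces at regular boundary points [14, Theorem 18.8].

## 2 Interpolation constraints for derivative bounds

**Definition 1 (Class defined by a derivative bound).** For a closed set $K\subseteq\mathrm{Sym}^n$ and a nonempty open convex set $\Omega\subseteq\mathbb R^d$, let
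$$\mathcal F_K(\Omega)=\{f:\Omega\to\mathbb R\ :\ D^nf\in K\text{ a.e.}\},\qquad \mathcal F_K=\mathcal F_K(\mathbb R^d).$$

**Example 1.** For $n=2$ and $K=[\mu I,LI]$, this is the class of $L$-smooth $\mu$-strongly convex functions. For $n=3$ and $K$ the operator-norm ball of radius $M$, it is the class of functions with $M$-Lipschitz Hessian.

A *dataset* is a family $S=\{(x,P_x)\}_{x\in E}$, where $E\subseteq\Omega$ and each $P_x$ is a polynomial of degree at most $n-1$. It is *$\mathcal F$-interpolable* if some $f\in\mathcal F$ satisfies $J_xf=P_x$ for all $x\in E$. The data thus consist of values and gradients when $n=2$, and also include Hessians when $n=3$.

**Definition 2 ($k$-point interpolation constraint).** A condition $p$ on $k$-tuples of data points is a *$k$-point interpolation constraint* for $\mathcal F$ if a finite dataset is $\mathcal F$-interpolable exactly when all its $k$-tuples, with repetitions allowed, satisfy $p$.

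Nothing is assumed about the form or regularity of $p$. Such a constraint exists if and only if a finite dataset is interpolable whenever all its subsets of at most $k$ points are.

**Theorem 1.** *Let $K\subset\mathrm{Sym}^n$ be a convex body and $\Omega\subseteq\mathbb R^d$ a nonempty open convex set. Then $\mathcal F_K(\Omega)$ has a $k$-point interpolation constraint for some $k$ if and only if one of the following holds:*

1. *$n=1$;*
2. *$d=1$;*
3. *$n=2$, $\Omega=\mathbb R^d$, and $K$ is a Loewner interval.*

*In each of these cases, $k=2$ suffices.*

The positive direction is known, and we recall its proof. The converse occupies Sections 3 to 6.

**Proposition 1.** *In cases 1–3, $\mathcal F_K(\Omega)$ has a pairwise interpolation constraint.*

*Proof.* For $n=1$, let $h$ be the support function of $K$. The inequalities $f_j-f_i\le h(x_j-x_i)$ are necessary. When they hold, $\min_i(f_i+h(\cdot-x_i))$ is an interpolant, as in [13].

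For $d=1$, glue interpolants of consecutive pairs at the data points.

In case 3, with $K=[A,B]$, the map $f\mapsto(f-q_A)\circ(B-A)^{-1/2}$ is a bijection from $\mathcal F_K$ onto $\mathcal F_{[0,I]}$. Hence (1) applies. ∎

When $K$ is convex, mollification preserves the condition $D^nf\in K$ and approximates jets locally uniformly. Linear inequalities on jets therefore need only be proved for $C^\infty$ functions. We also use the following compactness property.

**Lemma 1.** *Let $K$ be a convex body. Suppose that, on each compact subset of $\Omega$, the functions $f_j$ are defined for large $j$ and $\operatorname{dist}(D^nf_j,K)\to0$ in $L^\infty$. If their jets at one point are bounded, a subsequence converges in $C^{n-1}_{\rm loc}$ to a member of $\mathcal F_K(\Omega)$. Moreover, a dataset is $\mathcal F_K(\Omega)$-interpolable whenever all its finite subsets are.*

*Proof.* The Arzelà–Ascoli theorem gives the subsequence. Along it, $D^nf_j$ converges weakly-$*$ on compact sets, so the affine inequalities defining $K$ pass to the limit. In particular, the members of $\mathcal F_K(\Omega)$ with a given jet at one point form a compact set. Each further data point defines a closed subset of it, and the finite intersection property gives the last claim. ∎

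From now on, $n,d\ge2$.

## 3 Obstructions to interpolability

**Definition 3 (Obstruction).** Let $K\subseteq\mathrm{Sym}^n$ be closed and convex with nonempty interior. A dataset $S$, possibly infinite, is a *$k$-obstruction* for $K$ if

- $S$ is not $\mathcal F_K$-interpolable, and
- there is a compact set $L\subset\operatorname{int}K$ such that every subset of $S$ with at most $k$ points is $\mathcal F_L$-interpolable.

By Lemma 1, a $k$-obstruction for a convex body contains a finite one, so it rules out $k$-point constraints for $\mathcal F_K$. The existence of a $k$-obstruction is invariant under linear changes of variables, and under $K\mapsto aK+B$ with $a\ne0$.

**Lemma 2.** *If $T_AK$ has a $k$-obstruction for some $A\in K$, then so does $K$.*

*Proof.* Let $\{(x,P_x)\}$ be an obstruction for $T_AK$, with compact set $L$. By (T1), $A+sL\subset\operatorname{int}K$ for some $s>0$. Consider the data $J_xq_A+sP_x$. Their subsets of at most $k$ points are $\mathcal F_{A+sL}$-interpolable. If $f\in\mathcal F_K$ interpolated all of them, then $(f-q_A)/s\in\mathcal F_{T_AK}$ would interpolate the original dataset. ∎

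We now construct three families of obstructions.

### 3.1 Normals with a complex zero

A complex zero of the symbol of a normal gives a perturbation that is constant to high order at $k$ prescribed points of a hyperplane, yet decays rapidly on one side of it. No $k$ points can then detect a shift of the function values along the hyperplane.

**Proposition 2.** *Let $K$ be a convex body and $A$ a regular boundary point with normal $\sigma$. If some $\zeta\in\mathbb C^d$ satisfies $\hat\sigma(\zeta)=0$ and $\hat\sigma(\operatorname{Re}\zeta)\ne0$, then $K$ has a $k$-obstruction for every $k$.*

*Proof.* Let $\ell=\operatorname{Re}\zeta$ and $t=\langle\ell,x\rangle$. Since $\sigma(\ell^{\otimes n})\ne0$, the line $A+\mathbb R\ell^{\otimes n}$ meets $\operatorname{int}K$, and it cuts $K$ in a segment with endpoint $A$. After a map $K\mapsto aK+B$ and a rescaling of $\sigma$, we may assume that
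$$A=\ell^{\otimes n},\qquad K\cap\mathbb RA=\{cA:|c|\le1\},\qquad0\in\operatorname{int}K,\qquad\sigma(A)=1.$$

Let $\varphi(t)=\prod_{j=1}^{n-1}(j-t)$ and $m=\int_0^n|\varphi|$, and fix $0<\delta<1/m$. Define $\psi\in C^{n-1}(\mathbb R)$ by $\psi=0$ on $(-\infty,0]$, $\psi^{(n)}=\operatorname{sign}\varphi$ on $(0,n)$, and $\psi^{(n)}=0$ on $(n,\infty)$. Put $f(x)=\psi(t)$. Then $D^nf\in\{0,\pm A\}$, and $D^nf=A$ for $0<t<1$. For $s>0$, consider the data
$$P_x=-s\ \text{ on }\{t=0\},\qquad P_x=(1-s\delta)J_xf\ \text{ on }\{t=n\}.$$

*The dataset is not interpolable.* Otherwise, its interpolants in $\mathcal F_K$ form a nonempty compact convex set, invariant under translations orthogonal to $\ell$. By the Markov–Kakutani theorem, one of them is fixed by all these translations. It has the form $h(t)$ with $|h^{(n)}|\le1$.

The function $h-(1-s\delta)\psi$ has constant jet $-s$ at $0$ and zero jet at $n$. Since $\varphi^{(n-1)}=(-1)^{n-1}(n-1)!$, integration by parts gives
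$$\int_0^n\varphi\,h^{(n)}=(1-s\delta)m+(n-1)!\,s>m.$$
This contradicts $|h^{(n)}|\le1$.

*Small subsets are interpolable.* Let $y_1,\dots,y_k\in\{t=0\}$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $\lambda\ge1$, set
$$U(x)=1-\prod_{j=1}^k\big(1-e^{-\lambda\langle\zeta,x-y_j\rangle}\big)^n,\qquad u=\chi(t)\operatorname{Re}U.$$
Then $J_{y_j}u=1$ for each $j$. Since $|e^{\lambda\langle\zeta,y_j\rangle}|=1$, expanding the product gives
$$U=\sum_{r=1}^{nk}c_re^{-r\lambda\langle\zeta,x\rangle},\qquad\sum_r|c_r|\le2^{nk}.$$

As $\hat\sigma$ is real and homogeneous with $\hat\sigma(\zeta)=0$, we have $\sigma(D^nu)=0$ for $0\le t\le\frac12$. For $t\ge\frac12$, we have $D^nu=O(\lambda^ne^{-\lambda/2})$, uniformly in the $y_j$. Fix $\lambda$ so that $|\sigma(D^nu)|\le\delta/2$ for $t\ge0$. Then $D^nu$ is bounded on $\mathbb R^d$, again uniformly in the $y_j$.

The function $g=(1-s\delta)f-su$ interpolates the data at $y_1,\dots,y_k$ and on all of $\{t=n\}$. Its $n$-th derivative is as follows.

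- For $t<0$, it equals $-sD^nu$.
- For $t>1$, it belongs to $(1-s\delta)\{0,\pm A\}$.
- For $0<t<1$, it equals $A+sB$, where $B=-\delta A-D^nu$ stays in a fixed compact subset of $\{\sigma\le-\delta/2\}\subset\operatorname{int}T_AK$.

By (T1), for a small $s$ independent of the $y_j$, all these values lie in one compact subset of $\operatorname{int}K$. ∎

The symbols that escape Proposition 2 are described by the next lemma, proved in Appendix A.

**Lemma 3.** *Let $p$ be a nonconstant real homogeneous polynomial such that $p(\zeta)=0$ implies $p(\operatorname{Re}\zeta)=0$ for all $\zeta\in\mathbb C^d$. Then $p$ is a product of real linear forms.*

### 3.2 Normals with two real directions

Here the obstruction is a long cycle of points, aligned alternately along two directions.

**Proposition 3.** *Suppose that $\hat\sigma$ is a product of $n$ nonzero real linear forms that are not all proportional. Then the half-space $C=\{\sigma\ge0\}$ has a $k$-obstruction for every $k$.*

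*Proof.* After a change of variables, and possibly replacing $C$ by $-C$, we may assume that
$$\hat\sigma(\partial)=\partial_1^a\partial_2^b\,\partial_{w_1}\cdots\partial_{w_r},\qquad a,b\ge1,\quad r\ge0,$$
where no $w_j$ is parallel to $e_1$ or $e_2$. Multiplying the $w_j$ by positive factors does not change $C$. With small generic factors, $\sum_j\|w_j\|<1$, and no sum $\sum_j\epsilon_jw_j$ with $0\ne\epsilon\in\{-1,0,1\}^r$ lies in $\mathbb Re_1\cup\mathbb Re_2$.

In the plane spanned by $e_1,e_2$, let $\Pi$ be the staircase polygon whose successive vertices $z_0,\dots,z_{2k+1}$ are
$$(0,0),\ (k,0),\ (k,1),\ (k-1,1),\ (k-1,2),\ \dots,\ (1,k),\ (0,k).$$
Let $E$ consist of the points $z_{i,\epsilon}=z_i+\sum_j\epsilon_jw_j$, with $\epsilon\in\{0,1\}^r$. These points are distinct. Two of them differ by a multiple of $e_1$ or $e_2$ only if they have the same $\epsilon$ and come from adjacent vertices of $\Pi$.

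*The dataset.* For smooth $u\in\mathcal F_C$,
$$\Phi(u):=\sum_{i,\epsilon}(-1)^{i+r-|\epsilon|}\,\partial_1^{a-1}\partial_2^{b-1}u(z_{i,\epsilon})=\int_{[0,1]^r}\!\int_\Pi\hat\sigma(\partial)u\Big(z+\sum_j\theta_jw_j\Big)\,dz\,d\theta\ \ge0.$$
The functional $\Phi$ depends only on the jets on $E$, so it is nonnegative on all of $\mathcal F_C$.

Choose a polynomial $q$ of degree $n$ with $\hat\sigma(\partial)q=1$. Let $m(x)=x_1^{a-1}x_2^{b-1}$ and $x_*=z_0+\sum_jw_j$. Set $P_{x_*}=J_{x_*}(q-\Lambda m)$, and $P_x=J_xq$ at the other points of $E$. On these data, $\Phi$ equals $\Phi(q)-\Lambda(a-1)!(b-1)!$. We fix $\Lambda$ so large that this is negative, and the dataset is then not interpolable.

*Small subsets are interpolable.* Let $Y\subset E$ have at most $k$ points. Form the graph whose vertices are the lines parallel to $e_1$ or $e_2$ that meet $Y$, and in which each point of $Y$ is an edge joining its two lines. A cycle would require $2k+2$ points, so this graph is a forest. Every function on its edges is therefore a sum of weights attached to the endpoints.

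It follows that there are smooth $F_1,F_2$ such that $F_1+F_2=\mathbf 1_{\{x_*\}}$ on $Y$, where $F_j$ is independent of $x_j$, compactly supported in the other variables, and locally constant near $Y$. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put
$$u=q-\Lambda m\,\big(F_1\,\chi(x_1/R)+F_2\,\chi(x_2/R)\big).$$
For large $R$, this function interpolates the data on $Y$, and $u-q$ has compact support.

The function $\partial_1^a\big(x_1^{a-1}\chi(x_1/R)\big)$ and all its derivatives are $O(1/R)$. The same holds in the variable $x_2$ with $b$ in place of $a$. Hence $\hat\sigma(\partial)u=1+O(1/R)$ uniformly, and for large $R$ the values of $D^nu$ lie in a compact subset of $\operatorname{int}C$. There are finitely many sets $Y$, so one compact set serves for all of them. ∎

### 3.3 Two directional bounds

The last construction uses $k+1$ functions, each of which fits all the data outside one of $k+1$ disjoint pieces. Any $k$ points miss one of the pieces.

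**Proposition 4.** *If $v_1,v_2$ are linearly independent, then $C=\{B:B[v_1]\ge0,\ B[v_2]\ge0\}$ has a $k$-obstruction for every $k$.*

*Proof.* Take $v_1=e_1$ and $v_2=e_2$. We place the data in the plane of the first two coordinates $(x,y)$, and construct functions of these two coordinates only.

*A valid inequality.* Let $u\in\mathcal F_C$ be smooth, and restrict it to this plane. By Taylor's formula,
$$x^{1-n}\Big(u(x,y)-\sum_{j=0}^{n-2}\frac{x^j}{j!}\partial_1^ju(0,y)\Big)=\int_0^1\frac{(1-\theta)^{n-2}}{(n-2)!}\,\partial_1^{n-1}u(\theta x,y)\,d\theta.$$
The right-hand side is nondecreasing in $x$. For $x>0$, differentiating gives
$$x\,\partial_1u-(n-1)u+\sum_{j=0}^{n-2}\frac{n-1-j}{j!}\,x^j\,\partial_1^ju(0,y)\ge0.$$
Add the symmetric inequality, evaluate at $(t,t)$, multiply by $t^{1-2n}$ and integrate over $[1,2]$. We obtain
$$\Phi(u):=\frac{u(2,2)}{2^{2n-2}}-u(1,1)+\sum_{j=0}^{n-2}\frac{n-1-j}{j!}\int_1^2\frac{\partial_1^ju(0,t)+\partial_2^ju(t,0)}{t^{2n-1-j}}\,dt\ \ge0.\tag{2}$$
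This holds on all of $\mathcal F_C$, and involves only the jets on
$$E=\{(1,1),(2,2)\}\cup(\{0\}\times[1,2])\cup([1,2]\times\{0\}).$$
The same computation gives $\Phi(u)=0$ for every $C^n$ function with $\partial_1^nu=0$ on $\{x\le y\}$ and $\partial_2^nu=0$ on $\{y\le x\}$.

*Equality cases.* For $\omega\in C_c^\infty(1,2)$, let
$$W_\omega(x,y)=(-1)^n\int(t-x)_+^{n-1}(t-y)_+^{n-1}\,\omega(t)\,dt.$$
This function is $C^n$, with
$$\partial_1^nW_\omega=(n-1)!\,(x-y)_+^{n-1}\omega(x),\qquad\partial_2^nW_\omega=(n-1)!\,(y-x)_+^{n-1}\omega(y).\tag{3}$$
In particular, $\Phi(W_\omega)=0$.

Choose disjoint nondegenerate closed intervals $I_0,\dots,I_k\subset(1,2)$. Choose smooth $\omega_i$ supported in $I_i$ such that $(-1)^n\int p\,\omega_i=p(0)$ for all polynomials $p$ of degree at most $2n-2$. Then
$$W_{\omega_i}=(xy)^{n-1}\ \text{ if }\max(x,y)<\min I_i,\qquad W_{\omega_i}=0\ \text{ if }\max(x,y)>\max I_i.$$

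*Matching the jets.* Let $c_i$ be smooth, nonnegative on $[0,2]$, equal to $t^{n-1}$ to the left of $I_i$ and to $0$ to its right. For $\varepsilon>0$, define $\mu$ by
$$\mu(0)=\dots=\mu^{(n-2)}(0)=0,\qquad\mu^{(n-1)}(t)=-(n-1)!\,e^{-t/\varepsilon}.$$
Then $\mu^{(n)}>0$, $\mu(t)=-t^{n-1}+O(t^n)$ as $t\to0$, and $\mu=O(\varepsilon)$ on $[0,2]$. Put
$$V_i=W_{\omega_i}+\mu(x)c_i(y)+\mu(y)c_i(x).$$

For $t\in[1,2]\setminus I_i$, the jet of $V_i$ at $(0,t)$ is that of $\mu(y)x^{n-1}$, and its jet at $(t,0)$ is that of $\mu(x)y^{n-1}$. Near $(2,2)$, all $V_i$ vanish. Near $(1,1)$, they coincide, and their value at this point is $1+2\mu(1)$.

These common jets define a dataset $\{(z,P_z^0)\}_{z\in E}$, on which $\Phi$ takes the value $-1-2\mu(1)$. The function $V_i$ interpolates it outside $E_i=(\{0\}\times I_i)\cup(I_i\times\{0\})$.

Choose $\bar\omega\in C_c^\infty(1,2)$ with $\bar\omega\ge|\omega_i|$ for all $i$, and let $w_i=V_i+W_{\bar\omega}$. By (3), on $[0,2]^2$,
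$$\partial_1^nw_i\ge\mu(y)c_i^{(n)}(x),\qquad\partial_2^nw_i\ge\mu(x)c_i^{(n)}(y).$$
Fix $\delta>0$ with $\delta\,\Phi(x^n+y^n)<\frac12$. Then fix $\varepsilon$ so small that $|\mu(1)|<\frac14$ and $\partial_1^nw_i,\partial_2^nw_i>-\delta$ on $[0,2]^2$ for all $i$. Our dataset is
$$P_z=P_z^0+J_z\big(W_{\bar\omega}+\delta x^n+\delta y^n\big),\qquad z\in E.$$
It violates (2), so it is not interpolable.

*Small subsets are interpolable.* By continuity, $\partial_1^nw_i,\partial_2^nw_i>-\delta$ on $O^2$, for some open interval $O\supset[0,2]$. Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, equal to $1$ on an open interval $O'\supset[0,2]$. Let $\Lambda$ bound the partial derivatives of order $n$ of all the functions $\chi(x)\chi(y)w_i$.

Choose a smooth $\vartheta$, equal to $\delta t^n$ near $[0,2]$, such that $\vartheta^{(n)}$ is bounded, at least $2\delta$ everywhere, and at least $\Lambda+\delta$ outside $O'$. Set
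$$u_i=\chi(x)\chi(y)\,w_i+\vartheta(x)+\vartheta(y).$$
If $x\in O'$, then $\partial_1^nu_i=\chi(y)\partial_1^nw_i+\vartheta^{(n)}(x)\ge\delta$. If $x\notin O'$, the same bound follows from the choice of $\Lambda$. Likewise $\partial_2^nu_i\ge\delta$, and $D^nu_i$ is bounded. Hence all $D^nu_i$ lie in one compact subset of $\operatorname{int}C$.

Finally, $u_i$ interpolates the data on $E\setminus E_i$, and every set of at most $k$ points misses some $E_i$. ∎

## 4 Exhaustive analysis of convex bodies

We now show that only Loewner intervals avoid all three constructions.

**Proposition 5.** *Let $K\subset\mathrm{Sym}^n$ be a convex body that has no $k$-obstruction for some $k$. Then $n=2$ and $K$ is a Loewner interval.*

*Proof.* Translate $K$ so that $0\in\operatorname{int}K$. For unit vectors $v$, let $b_\pm(v)=\max_{A\in K}\pm A[v]$. These functions are continuous and positive.

*Step 1: $K$ is given by directional bounds.* Let $\sigma$ be the normal at a regular boundary point. By Proposition 2 and Lemma 3, $\hat\sigma$ is a product of real linear forms. By Lemma 2 and Proposition 3, these forms are all proportional. Hence $\sigma$ is a multiple of an evaluation, and (T3) gives
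$$K=\{A:\ -b_-(v)\le A[v]\le b_+(v)\ \text{ for all unit }v\}.\tag{4}$$

*Step 2: good sets.* For a nonempty compact subset $\Gamma$ of the unit sphere, let
$$C(\Gamma)=\{B:B[v]\ge0\ \ \forall v\in\Gamma\}.$$
Call $\Gamma$ *good* if some form is positive on $\Gamma$ and $C(\Gamma)$ has no $k$-obstruction. The *lines* of $\Gamma$ are the lines $\mathbb Rv$ with $v\in\Gamma$. Good sets have two properties.

- **(a)** If $\Gamma$ is good and $B\in C(\Gamma)$, then $\Gamma'=\{v\in\Gamma:B[v]=0\}$ is good or empty. Indeed, $C(\Gamma')=T_BC(\Gamma)$ by (T2), and Lemma 2 applies.
- **(b)** No good set has exactly two lines. Indeed, each line contributes a single inequality to $C(\Gamma)$, since for odd $n$ a good set cannot contain both $v$ and $-v$. Proposition 4 then applies.

*Step 3: there is a good set with at least two lines.* Suppose first that $n$ is odd. Then $b_-(v)=b_+(-v)$, so the lower bounds in (4) are redundant. Let $A$ maximize over $K$ a functional $\sigma$ that is not a multiple of an evaluation, for example the one with symbol $\xi_1^{n-1}\xi_2$. Let $\Gamma=\{v:A[v]=b_+(v)\}$. By (T2), $T_AK=-C(\Gamma)$. As $A$ is positive on $\Gamma$, Lemma 2 shows that $\Gamma$ is good. Since $\sigma\ge0$ on $C(\Gamma)$, the choice of $\sigma$ forces $\Gamma$ to have at least two lines.

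Suppose now that $n$ is even. Among the matrices $Q\succeq0$ with $Q[v]^{n/2}\le b_+(v)$ on the sphere, choose one of maximal determinant. It is positive definite. The form $A[v]=Q[v]^{n/2}$ belongs to $K$, and no lower bound in (4) is active at $A$. Let again $\Gamma=\{v:A[v]=b_+(v)\}$.

This set spans $\mathbb R^d$. Otherwise, take $w\ne0$ orthogonal to $\Gamma$, and $M$ with $MQ^{-1}[w]>d$. For small $s>0$, the matrix $Q+s(Mww^{\top}-Q)$ is feasible, because the perturbation is negative on $\Gamma$. The derivative of its log-determinant at $s=0$ is $MQ^{-1}[w]-d>0$, which contradicts maximality. As before, $T_AK=-C(\Gamma)$, so $\Gamma$ is good.

*Step 4: $n\ge3$ is impossible.* For a good set $\Gamma$, let $N(\Gamma)$ be the convex cone generated by the evaluations at its points. This cone is closed and pointed, because $\Gamma$ is compact and some form is positive on it. Among good sets with at least two lines, choose one for which $r=\dim N(\Gamma)$ is minimal.

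Let $\sigma\ne0$ lie on the relative boundary of $N(\Gamma)$. A supporting hyperplane gives $B\in C(\Gamma)$, not identically zero on $\Gamma$, with $\sigma(B)=0$. Then $\sigma\in N(\Gamma')$, where $\Gamma'$ is as in (a), and $\dim N(\Gamma')<r$. By minimality, $\Gamma'$ has a single line. Every relative boundary ray of $N(\Gamma)$ is thus generated by an evaluation.

Evaluations at up to $n+1$ pairwise nonparallel vectors are linearly independent, since a product of $n$ linear forms can vanish at all of them but any chosen one. In particular, $r\ge2$.

If $r\ge3$, intersect $N(\Gamma)$ with a three-dimensional subspace of its span that meets its relative interior. The section is a pointed three-dimensional cone. It has infinitely many boundary rays, all on the relative boundary of $N(\Gamma)$. Any four of them give linearly dependent evaluations, which is impossible because $n+1\ge4$.

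Hence $r=2$. Then $\Gamma$ has exactly two lines, which contradicts (b).

*Step 5: the case $n=2$.* Take $Q$ and $\Gamma$ from Step 3, and let $V$ be a plane spanned by two lines of $\Gamma$. Property (a), with $B[v]=\operatorname{dist}(v,V)^2$, shows that $\Gamma\cap V$ is good.

Suppose that some line of $V$ is not a line of $\Gamma$. It lies in a maximal open arc of such lines. The endpoints of this arc are two distinct lines of $\Gamma$. A suitably signed product of two linear forms vanishes on these endpoints, is negative on the arc, and is positive on the remaining lines of $V$. Applying (a) to this product gives a good set with exactly two lines, which contradicts (b).

The union of the lines of $\Gamma$ is therefore a subspace. As $\Gamma$ spans $\mathbb R^d$, we get $b_+(v)=Q[v]$ for all unit $v$. The same argument for $-K$ gives $b_-(v)=Q'[v]$ for some matrix $Q'$. By (4), $K=[-Q',Q]$. ∎

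## 5 Bounds depending on lower-order derivatives

Conditions such as self-concordance bound $D^nf$ in terms of lower-order derivatives. To cover them, write $j_xf=(x,f(x),\dots,D^{n-1}f(x))$. To each possible value $j$, associate a set $K(j)\subseteq\mathrm{Sym}^n$. This set may be empty, which allows imposing conditions on lower-order derivatives. For an open set $\Omega$, let
$$\mathcal G=\{f:\Omega\to\mathbb R\ :\ D^nf(x)\in K(j_xf)\text{ for a.e. }x\}.$$

**Theorem 2.** *Let $n,d\ge2$, $f_0\in\mathcal G\cap C^\infty$, $x_0\in\Omega$ and $j_0=j_{x_0}f_0$. Suppose that, near $j_0$, $K(j)$ is a convex body depending continuously on $j$ in the Hausdorff distance, and that $D^nf_0(x_0)\in\operatorname{int}K(j_0)$. If a class $\mathcal F$ with $\mathcal G\cap C^\infty\subseteq\mathcal F\subseteq\mathcal G$ has a $k$-point interpolation constraint, then $n=2$ and $K(j_0)$ is a Loewner interval.*

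*Proof.* Take $x_0=0$ and let $K_0=K(j_0)-D^nf_0(0)$, so that $0\in\operatorname{int}K_0$. Suppose that the conclusion fails. By Proposition 5 and Lemma 1, $K_0$ has a finite $k$-obstruction $\{(x,P_x)\}_{x\in E}$.

*Compactly supported interpolants.* For $Y\subset E$ with at most $k$ points, let $u_Y$ interpolate the data on $Y$, with $D^nu_Y$ in a compact subset of $\operatorname{int}K_0$. We can keep these properties and make $u_Y$ smooth, by mollifying it and restoring its jets on $Y$ with small bump functions.

We can also give $u_Y$ compact support. Let $\chi_R(x)=\chi(R^{-1}\log\|x\|)$, where $\chi:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $1\le i\le n$ and $\|x\|\ge1$,
$$D^i\chi_R=O(R^{-1}\|x\|^{-i}),\qquad D^{n-i}u_Y=O(\|x\|^i).$$
Hence $D^n(\chi_Ru_Y)=\chi_RD^nu_Y+O(1/R)$. Since $K_0$ is convex with $0$ in its interior, we may replace $u_Y$ by $\chi_Ru_Y$ for large $R$.

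*Rescaling.* For small $r>0$, prescribe the jet $J_{rx}f_0+r^nP_x(\cdot/r)$ at each point $rx$, $x\in E$. On $rY$, these data are interpolated by $f_0+r^nu_Y(\cdot/r)$.

This function equals $f_0$ outside a ball of radius $O(r)$. Inside the ball, its $j$-values are within $O(r)$ of $j_0$, and its $n$-th derivative lies in a fixed compact subset of $\operatorname{int}K(j_0)$. By continuity and convexity, this subset is contained in $K(j)$ for $j$ near $j_0$. The function therefore belongs to $\mathcal G\cap C^\infty$ for small $r$. The $k$-point constraint now yields $f_r\in\mathcal F$ interpolating the whole rescaled dataset.

*Passing to the limit.* Fix a small ball around $j_0$ on which $K(\cdot)$ is uniformly bounded. While $j_xf_r$ stays in this ball, its derivative with respect to $x$ is bounded independently of $r$. At the data points, $j_xf_r$ is within $O(r)$ of $j_0$. A continuity argument thus gives constants $c,\rho>0$ such that, for all small $r$,
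$$\|j_xf_r-j_0\|\le c(\|x\|+r)\qquad\text{whenever }\|x\|\le\rho.$$

The functions $u_r(x)=r^{-n}(f_r-f_0)(rx)$ interpolate the original obstruction. By the last estimate, $\operatorname{dist}(D^nu_r,K_0)\to0$ in $L^\infty$ on bounded sets. Lemma 1 then gives an interpolant in $\mathcal F_{K_0}$, a contradiction. ∎

## 6 Interpolation on convex subsets

It remains to treat Loewner intervals on a proper subset of $\mathbb R^d$. The difficulty now comes from the boundary of the domain.

**Proposition 6.** *Let $K=[A,B]$ with $A\prec B$, and let $\Omega\ne\mathbb R^d$ be nonempty, open and convex. Then $\mathcal F_K(\Omega)$ has no $k$-point interpolation constraint, for any $k$.*

*Proof.* As in Proposition 1, we may take $K=[0,I]$.

*Reduction to a half-space.* The dilates of $\Omega$ about a regular boundary point increase to an open half-space, which we take to be $\mathbb H=\{x_2>1\}$. If $\mathcal F_K(\Omega)$ had a $k$-point constraint, then by scaling so would the class on each dilate. By Lemma 1, so would $\mathcal F_K(\mathbb H)$.

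By Lemma 1 again, it suffices to find a dataset in $\mathbb H$, possibly infinite, that is not interpolable although its subsets of at most $k$ points are. Restriction to a plane and constant extension from it both preserve the class, so we take $d=2$, with coordinates $z=(x,y)$. Members of $\mathcal F_K(\mathbb H)$ and their gradients extend continuously to the line $y=1$.

*A valid inequality.* Let $\varphi(t)=1/t-t$, so that $\varphi''>0$ on $[1,2]$. Every symmetric matrix $H$ satisfies
$$H[(1,-t)]-t^2H[(t,1)]=t(1+t^2)\big(\varphi(t)H_{11}-2H_{12}\big).\tag{5}$$
For $H\in K$ and $t\in[1,2]$, this gives $\varphi(t)H_{11}-2H_{12}\le1/t$.

For smooth $u$ in the class, apply this to $H=\nabla^2u(t,1)$ and integrate by parts over $[1,2]$. Then bound $u(t,1)$ from below by the tangent plane at $(2t,2)$. We obtain
$$\Phi(u):=\Big[\varphi\,u_x-\varphi'u-2u_y\Big]_{(1,1)}^{(2,1)}+\int_1^2\varphi''(t)\Big(u(2t,2)-\big\langle\nabla u(2t,2),(t,1)\big\rangle\Big)\,dt\ \le\ \log2.\tag{6}$$
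By translation and mollification, (6) holds on all of $\mathcal F_K(\mathbb H)$.

*An equality case.* From now on, $t=x/y$. Let $f=yF(t)$, where $F''(t)=1/(1+t^2)$. Then
$$\nabla^2f=\frac1y\,\nu\nu^{\top},\qquad\nu=\frac{(1,-t)}{\sqrt{1+t^2}}.$$
Thus $f\in\mathcal F_K(\mathbb H)$. It is linear along rays from the origin and satisfies $\varphi f_{xx}-2f_{xy}=1/t$ for $y=1$ and $t\in[1,2]$, so $\Phi(f)=\log2$. By (T2), the tangent cone of $K$ at $\nabla^2f(x,y)$ consists of the matrices $G$ such that
$$G[(t,1)]\ge0,\qquad\text{and, if }y=1,\quad G[(1,-t)]\le0.\tag{7}$$

*Perturbations.* Choose disjoint nondegenerate closed intervals $I_0,\dots,I_k\subset(1,2)$. Let $\chi_i:\mathbb R\to[0,1]$ be smooth, equal to $0$ to the left of $I_i$ and to $1$ to its right. Let $\mu\ge0$ be smooth and convex, affine with slope $-1$ near $1$, and zero on $[\frac32,\infty)$.

Since $\varphi''>0$, we can choose a smooth $a_i$ supported in $I_i$ such that $h_i=\mu(1)\chi_i+a_i$ satisfies $\int\varphi h_i''=-2$. The function
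$$b_i(t)=\chi_i(t)+t\,h_i'(t)+\frac12\int_1^t\varphi\,h_i''$$
is then also supported in $I_i$. Set
$$u_i(x,y)=\chi_i(t)\mu(y)+a_i(t)+(y-1)b_i(t).$$

We check that $G=\nabla^2u_i$ satisfies (7). Along a ray from the origin, $t$ is constant, so $G[(t,1)]=\chi_i(t)\mu''(y)\ge0$, with equality at $y=1$. On the line $y=1$,
$$u_i=h_i,\qquad\partial_yu_i=-\chi_i-xh_i'+b_i=\frac12\int_1^x\varphi\,h_i''.$$
For $x\in I_i$, it follows that $\varphi G_{11}=2G_{12}$, and (5) gives $G[(1,-t)]=0$. At the other points of this line, $G=0$.

The pairs $(H,G)=(\nabla^2f,\nabla^2u_i)$ form a bounded set. Indeed, $G=O(1/y)$ for $t\in I_i$, by homogeneity. Elsewhere, $G$ is $0$ or $\mu''(y)e_2e_2^{\top}$. The limits of these pairs at infinity have the form $(H,0)$ or $(y^{-1}e_2e_2^{\top},\mu''(y)e_2e_2^{\top})$. Since $\mu''(1)=0$, the relation $G\in T_HK$ holds on the whole closure, which is compact.

For $\delta>0$, we thus have $G+\delta(I/2-H)\in\operatorname{int}T_HK$ on this closure. By (T1), for some $s>0$, all the functions
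$$g_i=(1-s\delta)f+s\big(u_i+\delta\|z\|^2/4\big),\qquad i=0,\dots,k,$$
belong to $\mathcal F_K(\mathbb H)$.

*The dataset.* Each $u_i$ vanishes near $(1,1)$, equals $\mu(y)$ near $(2,1)$, and vanishes near $(2t,2)$ for $t\notin I_i$. The resulting common jets of the $g_i$ define a dataset on
$$\{(1,1),(2,1)\}\cup\{(2t,2):1\le t\le2\}.$$
The function $g_i$ interpolates it except at the points $(2t,2)$ with $t\in I_i$, so any $k$ data points are interpolated by some $g_i$. Since $\varphi'(2)=-\frac54$, the value of $\Phi$ on this dataset is
$$\log2+s\Big(2+\tfrac54\mu(1)+\delta\big(\Phi(\|z\|^2/4)-\log2\big)\Big).$$
This exceeds $\log2$ if $\delta$ was chosen small enough.

Finally, replace the two boundary points by $(1,1+\eta)$ and $(2,1+\eta)$, with the common jets of the $g_i$ as data. Subsets of at most $k$ points remain interpolable. An interpolant of the whole dataset would have a $1$-Lipschitz gradient, so its jets at $(1,1)$ and $(2,1)$ would be within $O(\eta)$ of the original data. For small $\eta$, it would violate (6). ∎

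*Proof of Theorem 1.* Sufficiency is Proposition 1. Conversely, let $n,d\ge2$ and suppose that $\mathcal F_K(\Omega)$ has a $k$-point constraint. Apply Theorem 2 with $K(j)=K$ and $f_0=q_A$, for some $A\in\operatorname{int}K$. It shows that $n=2$ and that $K$ is a Loewner interval. Proposition 6 then gives $\Omega=\mathbb R^d$. ∎

## 7 Application to classical function classes

### 7.1 Second-order and higher-order classes

**Corollary 1.** *Let $d\ge2$ and $M>0$. On any nonempty open convex set, none of the following classes has a $k$-point interpolation constraint, for any $k$.*

1. *Functions whose $p$-th derivative is $M$-Lipschitz, for any $p\ge2$ and any norms, with derivatives up to order $p$ as data. The same holds if one also requires $\mu I\preceq\nabla^2f\preceq LI$, where $-\infty\le\mu<L\le\infty$.*
2. *Self-concordant functions, that is, convex $C^3$ functions with $|D^3f[v]|\le M\,(\nabla^2f[v])^{3/2}$.*
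3. *Quasi-self-concordant functions, that is, convex $C^3$ functions with $|D^3f[v,v,w]|\le M\,\nabla^2f[v]\,\|w\|$.*

*Proof.* Apply Theorem 2 with $n=p+1$ in case 1, and with $n=3$ otherwise. Let $K(j)$ be empty when the Hessian in $j$ violates the required bounds, and be given by the stated inequality otherwise. Take $f_0=c\|x\|^2/2$, with $\mu<c<L$ in case 1 and $c=1$ otherwise. Near $j_0$, the set $K(j)$ is the unit ball of a norm that depends continuously on $j$, and $D^nf_0=0$. Since $n\ge3$, no constraint exists. ∎

The pairwise conditions obtained in [15] for $d=1$ therefore have no multivariate counterpart.

### 7.2 First-order classes

**Corollary 2.** *Let $d\ge2$ and $L>0$, and consider functions on $\mathbb R^d$.*

1. *If a convex body $K\subset\mathrm{Sym}^2$ is invariant under orthogonal changes of variables, then $\mathcal F_K$ has a $k$-point constraint for some $k$ if and only if $K=[aI,bI]$ for some $a<b$.*
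2. *The functions that are $L$-smooth with respect to a given norm have such a constraint if and only if the norm comes from an inner product. The same holds for the convex ones among them.*
3. *The $L$-smooth functions $f(x,y)$ that are convex in $x$ and concave in $y$ have no such constraint, when both blocks are nonempty.*
4. *If $K=[A_1,B_1]\cap[A_2,B_2]$ has nonempty interior, then $\mathcal F_K$ has such a constraint if and only if $A_1,A_2$ are comparable for $\preceq$ and $B_1,B_2$ are comparable for $\preceq$.*

*Proof.* By Theorem 1, we must decide in each case whether the set $K$ of allowed Hessians is an interval $[A,B]$.

1. The endpoints of an invariant interval are invariant, so they are multiples of $I$.

2. Denote the norm by $|\cdot|$. Then $\max_{H\in K}H[v]=L|v|^2$, attained at $L\xi\xi^{\top}$ for a norming functional $\xi$ of $v$. For an interval, this maximum is $B[v]$, so the norm is Euclidean. The converse is immediate.

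3. Here $K=\{H\in[-LI,LI]:H_{xx}\succeq0,\ H_{yy}\preceq0\}$. A greatest element $B$ would satisfy $B\succeq0$ and $B_{yy}\preceq0$, hence $B_{yy}=0$ and $B_{xy}=0$. But $K$ contains a matrix $H$ with $H_{yy}=0$ and $H_{xy}\ne0$, and $B-H$ is then not positive semidefinite.

4. Comparability is clearly sufficient. Conversely, suppose that $K=[A,B]$, and translate so that $0\in\operatorname{int}K$. Then $\xi\xi^{\top}\in[A,B]$ if and only if $B^{-1}[\xi]\le1$, and similarly for the two other intervals. Hence $B^{-1}[\xi]=\max(B_1^{-1}[\xi],B_2^{-1}[\xi])$. The product of the two polynomials $B^{-1}[\xi]-B_i^{-1}[\xi]$ vanishes identically, so one of them does. Thus $B$ equals $B_1$ or $B_2$, and it lies below both. The lower endpoints are treated in the same way. ∎

**Remark 1.** For every class excluded above, the strengthening procedure of [17] cannot reach an exact condition on any fixed number of points. Even the strongest valid $k$-point condition accepts finite datasets that come from no function of the class.

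## 8 Conclusion

We classified the compact convex derivative bounds with nonempty interior that admit an interpolation constraint on boundedly many points. For $n,d\ge2$, only Loewner intervals on the whole space do, and allowing more than two points adds no new class. Within this family, this answers the questions of [16] on combined properties, higher-order quantities and restricted domains.

Several questions remain. Our results do not exclude exact descriptions that use auxiliary variables or couple all data points, as the matrix conditions for linear operators do [2]. They do not classify unbounded sets $K$, such as the one defining weak convexity, nor sets with empty interior, nor nonlocal conditions such as Hölder smoothness. Finally, for $n=2$, Theorem 2 gives only a necessary condition, and it would be useful to know which variable Loewner intervals admit pairwise constraints.

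## A Proof of Lemma 3

Let $P$ be an irreducible complex factor of $p$. It is homogeneous. By the Nullstellensatz, $P$ has a zero $\zeta_0$ at which $\nabla P\ne0$ and no other irreducible factor of $p$ vanishes. Near $\zeta_0$, parametrize $\{P=0\}$ holomorphically as $\zeta(w)$, with $w$ in a small ball of $\mathbb C^{d-1}$ and $\zeta(0)=\zeta_0$.

Let $\zeta=\zeta(w)$. For every $c\in\mathbb C$, we have $p(c\zeta)=0$, and therefore $p(\operatorname{Re}(c\zeta))=0$. Thus $p$ vanishes on the real span of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, and hence on their complex span. In particular, $p(\zeta+z\bar\zeta)=0$ for all $z\in\mathbb C$. For small $z$, only the factor $P$ can vanish at this point. Differentiating at $z=0$ gives
$$\big\langle\nabla P(\zeta(w)),\overline{\zeta(w)}\big\rangle=0.\tag{8}$$

The function $\langle\nabla P(\zeta(w)),\overline{\zeta(w')}\rangle$ is holomorphic in $(w,\bar w')$ and vanishes for $w'=w$. All its power series coefficients therefore vanish. Taking $w=0$ shows that every $\zeta(w')$ lies in the hyperplane $\{\xi:\langle\overline{\nabla P(\zeta_0)},\xi\rangle=0\}$. By dimension, these points fill an open subset of the hyperplane. Hence $P$ vanishes on it and, being irreducible, is linear.

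Equation (8) now reads $P(\bar\zeta)=0$ on an open subset of $\{P=0\}$. This hyperplane is thus invariant under conjugation, so $P$ is a multiple of a real linear form. Since this holds for every irreducible factor and $p$ is real, the lemma follows. ∎
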